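# A Finite and Unitary Planar Field Theory on de Sitter Momentum Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interacting scalar field theory is constructed on a de Sitter momentum space of radius $\kappa$. As in a proposal by Konopka, momenta are five-dimensional, add linearly, and are subject to a mass-shell and a $\kappa$-shell constraint. Here the second constraint is imposed on the faces of planar diagrams instead of on their lines. The resulting theory has an action, is Lorentz invariant, and has no ultraviolet divergences. The cutting equations that express perturbative unitarity are proved for every diagram, with any number of loops and legs, for all positive masses and at all energies, including energies above $\kappa$. Earlier checks on curved momentum space stop at one loop. At weak coupling the perturbation series is also summed, and the full two-particle amplitude is shown to satisfy elastic unitarity exactly. The particles are ordered, as in a large-$N$ theory. Bose statistics and gauge fields are not treated.

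## 1 Introduction

Quantum gravity is expected to bring a new energy scale into particle physics, and it is natural to ask whether a field theory can contain such a scale without singling out a frame. One of the oldest suggestions is to give momentum space a constant curvature. It goes back to Snyder [1], was developed by Gol'fand, Kadyshevsky and others [2], and returned with Deformed Special Relativity (DSR) [3] and three-dimensional gravity [4]. The radius of curvature $\kappa$ is Lorentz invariant. If Euclidean momentum space is a sphere, it also cuts off every loop integral.

The difficulty is unitarity. These theories are not local in time, so the usual largest-time proof of the cutting rules [5] does not apply. Konopka [6] proposed a model with linear conservation of five-dimensional momenta and examined its optical theorem at second order in the coupling. In three dimensions, Sasai and Sasakura [7] found that the one-loop self-energy obeys the Cutkosky rule at all energies only below a critical mass, and they expected more complicated diagrams to violate it for every mass. Livine and Maris [8] restored the one-loop rule for all masses by passing to a double cover and modifying the propagator. In four dimensions, Bevilacqua [9] verified the rule for the one-loop $\kappa$-deformed propagator, term by term in $1/\kappa$.

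All-order proofs exist for nonlocal theories with entire form factors [10], but momentum space is flat in those theories. To the author's knowledge, no result beyond one loop is available when it is curved.

This paper gives such a result. It keeps the ingredients of [6] and changes the place where the curvature constraint is imposed. The main observation is that, in static coordinates on de Sitter space, every planar diagram becomes an integral of diagrams for harmonic oscillators in discrete Euclidean time. These diagrams have a time-ordered expansion, and their cutting equations follow from an algebraic identity that does not require locality in real time.

Section 2 describes the kinematics and the space of states. Section 3 defines the theory, continues it to Lorentzian signature, and proves the cutting equations to all orders. Section 4 computes the one-loop amplitude and then establishes elastic unitarity for the sum of all diagrams. Section 5 discusses the strengths and limitations of the model.

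## 2 Curved Momentum Space

This section reviews the approach of [6] and explains the modification used here. Five-vectors have square $X^2=(X^0)^2-(X^i)^2-(X^4)^2$. Units with $\kappa=1$ are used except where $\kappa$ is displayed.

### Constraints on Lines

In the de Sitter version of [6], a particle carries a five-momentum obeying

$$p_0^2-p_i^2=m^2,\qquad p_0^2-p_i^2-p_4^2=-\kappa^2, \tag{1}$$

and vertices conserve all five components. Virtual momenta range over flat space, so loops still diverge.

There is also a problem with the optical theorem. Every physical particle has $p_4=M\equiv\sqrt{\kappa^2+m^2}$, so the five-dimensional $\delta$-function in the two-particle phase space contains $\delta(0)$. Correspondingly, the integral over the fifth loop momentum equals $i/[M(4M^2-P_4^2)]$, and it is needed at total momentum $P_4=2M$. Both sides of the relation checked in [6] are therefore infinite.

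### Constraints on Faces

In a planar diagram, the momentum of a line is the difference of the momenta of the two faces beside it [11]. Let the face momenta lie on the $\kappa$-shell:

$$X_f^2=-\kappa^2,\qquad P_e=X_f-X_g . \tag{2}$$

All five components of $P$ are then conserved linearly at each vertex, and the curvature applies to virtual as well as real particles. With $Z=-X_f\cdot X_g/\kappa^2$ one has $P_e^2=2\kappa^2(Z-1)$. The mass shell $P_e^2=m^2>0$ is

$$Z=\mu,\qquad \mu\equiv1+\frac{m^2}{2\kappa^2}\equiv\cosh a . \tag{3}$$

If $X_g$ is the origin $O=(0,\mathbf 0,\kappa)$, then $X_f$ satisfies (1) with mass $\bar m=\kappa\sinh a$. The one-particle kinematics is thus that of [6].

### Static Coordinates

The static patch $W=\{X^4>|X^0|\}$ has coordinates

$$X=(\rho\sinh t,\ \mathbf r,\ \rho\cosh t),\qquad \rho=\sqrt{1-\mathbf r^2},\qquad |\mathbf r|<1, \tag{4}$$

and volume element $d^3r\,dt$. Setting $t=i\theta$ gives the sphere $S^4$, up to a null set, with volume element $d^3r\,d\theta$.

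For two points, $Z=\mathbf r\cdot\mathbf r'+\rho\rho'\cosh(t-t')$. The difference $t-t'$ will be called the energy of the line. On shell it equals $\pm\omega$, where

$$\cosh\omega=\frac{\mu-\mathbf r\cdot\mathbf r'}{\rho\rho'},\qquad w\equiv\rho\rho'\sinh\omega=\sqrt{(\mu-\mathbf r\cdot\mathbf r')^2-\rho^2\rho'^2}. \tag{5}$$

Since $|\mathbf r\cdot\mathbf r'\pm\rho\rho'|\le1$, the following hold for all $\mathbf r,\mathbf r'$:

$$\omega\ge a,\qquad \mu-1\le w\le\mu+1,\qquad \partial\omega/\partial\mu=1/w . \tag{6}$$

A *process* is a pair of sequences of points, one incoming and one outgoing, that lead from a point $X_-$ to a point $X_+$ by future timelike steps. Every process fits into some static patch, whatever its energy.

To see this, note that the images of $W$ under $SO_0(1,4)$ are the sets $\{\ell\cdot X>0>\ell'\cdot X\}$, with $\ell,\ell'$ distinct future null directions. Both scalar products increase along future timelike steps, so a patch contains the process exactly when $\ell\cdot X_->0$ and $\ell'\cdot X_+<0$. These conditions confine $\ell$ and $\ell'$ to two disjoint, non-empty caps on the sphere of null directions. The stabilizer $SO_0(1,1)\times SO(3)$ of $W$ is connected. Hence the set of transformations that move a given process into $W$ is non-empty and connected.

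### States

An $n$-particle configuration is a chain $O=X_0,X_1,\dots,X_n$ whose steps $P_j=X_j-X_{j-1}$ are on shell and future directed. The Hilbert space is the direct sum over $n$ of the $L^2$ spaces of chains, with the positive measure $\prod_j d\Pi_j$, where

$$d\Pi_j=\frac{d^4X_j}{(2\pi)^4}\,2\pi\delta_+(P_j^2-m^2)=\frac{d^3r_j}{(2\pi)^3\,2w_j}. \tag{7}$$

The last form holds inside $W$.

The stabilizer of $O$ is the Lorentz group, and translations act by $\exp(ix_\nu X_n^\nu)$ with $\nu=0,\dots,3$. This gives a unitary representation of the Poincaré group with positive energy. If one writes $X_j=g_1\cdots g_jO$ with $g_j\in AN(3)$, then $X_n$ is the usual bicrossproduct sum of the one-particle momenta $g_jO$ [3].

The particles are ordered, as in the ordered S-matrix of [12]. This is natural in the present setting. Non-planar diagrams with ordinary Bose statistics break deformed Poincaré covariance, and the timelike $\kappa$-deformation in four dimensions has no $R$-matrix with which to repair them (see [13]).

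## 3 Deformed Scalar Field Theory

The theory is first defined on the sphere and then continued to de Sitter space.

### Feynman Rules

Take $N$ points $X_i$ that become equidistributed on $S^4$ as $N\to\infty$, and a Hermitian matrix $\Phi$ with action

$$S_E=\frac{(2\pi)^4N}{\operatorname{vol}S^4}\left[\frac12\sum_{i,j}\left(|X_i-X_j|^2+m^2\right)|\Phi_{ij}|^2+\frac\lambda4\operatorname{tr}\Phi^4\right]. \tag{8}$$

This is a quenched reduced model [14] with momenta on a sphere. Euclidean models of the same form describe bilocal modes on fuzzy spaces [15]. What is new below is the Lorentzian theory and its unitarity.

As $N\to\infty$ at fixed order in $\lambda$, only planar diagrams survive. Let $\Gamma$ be a connected diagram drawn in a disc, with vertex set $V$ and $n\ge2$ legs ending on the boundary. Its amplitude, without propagators on the legs, is

$$\mathcal M_\Gamma=(-\lambda)^{|V|}\int\prod_f\frac{d^4X_f}{(2\pi)^4}\prod_eG_e,\qquad G_e=\frac1{m^2-P_e^2}=\frac1{2\kappa^2(\mu-Z_e)} . \tag{9}$$

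The products run over internal faces and internal lines. There are no symmetry factors.

The integrand is bounded on a compact space, so every diagram is finite. For a sharper bound, choose a forest in the dual graph that connects each of the $L=|V|+1-n/2$ internal faces to an external one. Bound the other $|V|-1$ propagators by $m^{-2}$, and integrate from the leaves of the forest using $\int d^4X\,|X-Y|^{-2}=2\pi^2\kappa^2$. This gives

$$|\mathcal M_\Gamma|\le|\lambda|^{|V|}\left(\kappa^2/8\pi^2\right)^L m^{-2(|V|-1)} . \tag{10}$$

There are at most $12^k$ rooted planar maps with $k$ edges [16], and here $k=2|V|+n/2$. The Euclidean series therefore converges for $|\lambda|<\pi^2m^2/18\kappa^2$. Convergence of this kind is familiar in planar theories [11].

### Time Ordering

In static coordinates the propagator is that of an oscillator in discrete time:

$$G=\frac1{2\rho\rho'\,[\cosh\omega-\cosh(t-t')]}=\frac1{2w}\sum_{n\in\mathbb Z}e^{-\omega|n|+n(t-t')}. \tag{11}$$

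Insert this into (9), with one integer $n_e$ for each oriented line. The integral over $\theta_f$ forces the signed sum of the $n_e$ around the face $f$ to vanish. The boundaries of the internal faces generate all cycles of a planar graph, so $n_e=n_v-n_{v'}$ for integer times $n_v$ attached to the vertices. Hence

$$\mathcal M_\Gamma=(-\lambda)^{|V|}\int\prod_f\frac{d^3r_f}{(2\pi)^3}\prod_e\frac1{2w_e}\;F_\Gamma, \tag{12}$$

$$F_\Gamma=\sum_{n\in\mathbb Z^V/\mathbb Z}\exp\Big(-\sum_e\omega_e|n_e|-\sum_vE_vn_v\Big). \tag{13}$$

Here $E_v$ is the energy that enters $v$ through external legs. It is imaginary on the sphere, and $\sum_vE_v=0$. The substitution $n\to-n$ shows that $F_\Gamma$ is even in $E$.

For $A\subseteq V$, define

$$E(A)=\sum_{v\in A}E_v,\qquad y(A)=\sum_{e\in\partial A}\omega_e-E(A),$$

where $\partial A$ is the set of internal lines with exactly one end in $A$. An assignment of times is specified by the nested sets $A_i$ of earliest vertices and by the gaps $d_i\ge1$ between successive occupied times. The exponent in (13) is $-\sum_id_i\,y(A_i)$. Summing over the gaps gives

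$$F_\Gamma=\sum_{\emptyset\subsetneq A_1\subsetneq\dots\subsetneq A_k=V}\ \prod_{i=1}^{k-1}b\big(y(A_i)\big),\qquad b(y)=\frac1{e^y-1}. \tag{14}$$

This resembles ordinary time-ordered perturbation theory [17]. The energy denominator $1/y$ is replaced by $b(y)$, and vertices may be simultaneous.

### Lorentz Invariance

Formula (14) can be continued to real energies. Give each line a mass parameter $\mu_e-i\epsilon$. By (6), there are constants with $-C\epsilon\le\operatorname{Im}\omega_e\le-c\epsilon<0$ for small $\epsilon$, uniformly in the spatial momenta.

Because $\Gamma$ is connected, $\partial A$ is non-empty for every proper non-empty $A$. For real external times, all arguments of $b$ thus lie in a closed strip inside $-2\pi<\operatorname{Im}y<0$, where $b$ is bounded. This remains true when the external coordinates are slightly complex. Indeed, the only unbounded part of $\omega_e$ is the real term $-\log\rho_f$ coming from an internal face.

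It follows that (12) is holomorphic in a connected complex neighbourhood of $W^n$. Near the configurations with all $t_j=0$, this neighbourhood meets $(S^4)^n$ in an open set, where the function equals the $SO(5)$-invariant integral (9). The generators of $\mathfrak{so}(5,\mathbb C)$ annihilate it there. By analyticity they annihilate it throughout the neighbourhood.

The amplitude of a process is now defined by moving the process into $W$ and evaluating (12). The transformations that do this form a connected set, so the answer does not depend on the choice. It is therefore invariant under $SO_0(1,4)$. The limit $\epsilon\to0$ replaces $b(y)$ by $b(y-i0)$, and the resulting expression (14) is denoted $F^+_\Gamma$. It is shown below to define a distribution in the masses.

### Unitarity

A diagram for a transition between two chains is drawn in a strip, with incoming legs at the bottom and outgoing legs at the top. Each connected component has both kinds of legs, so the components stand side by side. A line without vertices contributes the identity kernel. Any other component contributes $i\mathcal M\,(2\pi)^4\delta^4(X_+-X_+')$, where $X_+$ and $X'_+$ are the initial and final momenta of the face on its right. These rules define the $S$-matrix diagram by diagram, and they are Poincaré invariant.

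Stacking a diagram of $S^\dagger$ on a diagram of $S$ produces a diagram with a cut running from left to right. Each cut diagram arises exactly once. The perturbative content of $S^\dagger S=1$ is therefore the following cutting equation.

> *For real $\lambda$, positive masses and any process, the sum over the cuts of any diagram with at least one vertex vanishes. The sum includes the two cuts that pass above or below all the vertices. The same holds for $SS^\dagger$.*

As in flat space, individual cuts contain products of distributions that must be given a meaning. The equation is proved in both of the following senses.

* **(a)** At constant coupling and fixed external momenta, it holds as an identity of distributions in the masses of the internal lines, taken as independent variables.
* **(b)** At fixed equal masses, it holds when the coupling is switched on and off adiabatically, as in [18]. Here each $E_v$ is smeared with a smooth, real, even function supported in $(-a/|V|,\,a/|V|)$.

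The sum over cuts factorizes over components, so it suffices to consider a connected diagram $\Gamma$. The proof has four steps.

**An algebraic identity.** Let $\gamma$ be any graph, not necessarily connected, with vertex set $V$ and positive weights $\omega_e$. Let the $E_v$ be independent real variables. Write $b^\pm(y)=b(y\mp i0)$. The only real pole of $b$ is at zero, with residue one, so $b^+-b^-=2\pi i\,\delta$. Define

$$R^\pm_\gamma=\sum\prod_{i=1}^{k}b^\pm\big(y(A_i)\big),\qquad U_\gamma=2\pi i\,\delta\big(E(V)\big)\sum\prod_{i=1}^{k-1}b^+\big(y(A_i)\big), \tag{15}$$

with the same sum as in (14). All three equal one for the empty graph. The forms $E(A_i)$ in any one term are linearly independent, so these are well-defined distributions in $E$. For connected $\gamma$, one has $U_\gamma=2\pi i\,\delta(E(V))F_\gamma^+$.

For two such families of distributions, set

$$(f*g)_\gamma=\sum_{A\subseteq V}f_{\gamma[A]}\;g_{\gamma[V\setminus A]}. \tag{16}$$

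Here $\gamma[A]$ is the subgraph induced on $A$. Each line of $\partial A$ is replaced by an energy $\omega_e$ that leaves its end in $A$ and enters its other end. The two factors depend on disjoint sets of the $E_v$, so their product is defined.

The operation $*$ is associative. Its unit $\mathbf 1$ equals one on the empty graph and zero otherwise. Any $f$ with $f_\emptyset=1$ has an inverse, found by recursion on $|V|$. The ordinary cutting equation was written as such a convolution in [19].

With these energy shifts, a set $D\subseteq A$ has the same value of $y$ in $\gamma[A]$ as in $\gamma$. A set $D\subseteq V\setminus A$ has the value $y(A\cup D)-y(A)$ in $\gamma[V\setminus A]$. Now apply to each term of $R^+$ the identity

$$\prod_{i=1}^kb^+(y_i)=\prod_{i=1}^kb^-(y_i)+\sum_{j=1}^k\ \prod_{i<j}b^+(y_i)\;2\pi i\,\delta(y_j)\prod_{i>j}b^-(y_i-y_j),$$

and collect the terms with $A_j=A$. The sets before $A$ give $U_{\gamma[A]}$, and the sets after it give $R^-_{\gamma[V\setminus A]}$. The first term on the right corresponds to $A=\emptyset$. Thus

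$$R^+=U*R^- . \tag{17}$$

This is the analogue of expressing $S$ through the two Møller operators. Complex conjugation gives $R^-=\overline U*R^+$. Substituting one relation into the other and cancelling the invertible factor $R^\pm$ yields

$$U*\overline U=\overline U*U=\mathbf 1 . \tag{18}$$

**Disconnected graphs.** The distributions $R^\pm_\gamma$ are the boundary values, from $\pm\operatorname{Im}E_v>0$, of a single meromorphic function. For $\operatorname{Re}E_v<0$, that function is the sum of the exponential in (13) over all times $n_v<0$, by the argument that gave (14). This sum factorizes over components, so $R^\pm_{\gamma\sqcup\gamma'}=R^\pm_\gamma R^\pm_{\gamma'}$.

Compare (17) for $\gamma\sqcup\gamma'$ with the product of (17) for $\gamma$ and for $\gamma'$. By induction on the number of vertices, the terms agree whenever $A$ omits a vertex. The remaining term gives

$$U_{\gamma\sqcup\gamma'}=U_\gamma\,U_{\gamma'} . \tag{19}$$

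Equation (18) for $\Gamma$ therefore reads

$$\sum_{A\subseteq V}\ \prod_{C\subseteq A}\Big[2\pi i\,\delta\big(E(C)\big)F^+_C\Big]\prod_{C\subseteq V\setminus A}\Big[-2\pi i\,\delta\big(E(C)\big)\overline{F^+_C}\Big]=0 . \tag{20}$$

The products run over the connected components on each side, and $E(C)$ includes the energies of the cut lines.

**Spatial integration.** In case (b), smearing turns every term of (20) into a bounded function of the spatial momenta. The identity can then be integrated with the measure of (12).

In case (a), the $E_v$ must first be set to their physical values. Expand each $F_C^+$ by (14) and consider one term. Orient the cut lines away from $A$, and orient the other lines from their earlier to their later end. Lines with simultaneous ends may be oriented arbitrarily. Put

$$\nu_v=-E_v+\sum_{e\text{ out of }v}\omega_e-\sum_{e\text{ into }v}\omega_e .$$

Every factor in the term is $\delta$ or $b^\pm$ evaluated at $\sum_{v\in D}\nu_v$, where $D$ is a component or one of the nested subsets of a component. The indicator functions of these sets are linearly independent. One $\delta$-function can be traded for the overall factor $\delta(E(V))$, and the remaining indicators are then independent modulo constants.

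The incidence matrix of a connected graph has rank $|V|-1$. The remaining arguments are therefore independent affine functions of the $\omega_e$. After the overall $\delta$-function is removed, each term is thus a distribution in $\omega$ that depends smoothly on $E$. It follows that (20) holds at every fixed $E$ with $E(V)=0$.

By (5) and (6), a test function of the $\mu_e$ is a test function of the $\omega_e$, with derivatives and size of support bounded uniformly in the spatial momenta. Also, $b$ is bounded on the real line away from zero. The smeared terms are therefore bounded and can again be integrated with the measure of (12). The term $A=V$ shows in particular that $\mathcal M_\Gamma$ is well defined at $\epsilon=0$.

**Intermediate states.** It remains to identify the terms of (20) with cuts. A component of $A$ with no incoming leg loses energy and gains none, so its $\delta$-function vanishes. In case (b) the loss is at least $a$, which exceeds what the switching can supply. In the same way, each component of $V\setminus A$ must have an outgoing leg.

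Join the incoming legs to an extra vertex below the diagram and the outgoing legs to an extra vertex above it. Connect these two vertices by a line running around the side. The surviving terms are then the partitions of this planar graph into two connected parts that separate the extra vertices. By planar duality, they correspond to simple paths through the faces from the leftmost face to the rightmost one. These are exactly the cuts.

Along such a path, $t$ increases by $\omega_e$ at each line, so the faces form an on-shell chain. Every chain from $X_-$ to $X_+$ lies in $W$, so none is missed. The factors $1/2w_e$ of the cut lines and the integrals over the internal faces on the path make up the measure (7). The external faces on the path are those fixed by the spatial $\delta$-functions in $S$ and $S^\dagger$.

Each component of $A$, together with its own lines and faces, gives $i\mathcal M_C\,2\pi\delta(E(C))$. Each component of $V\setminus A$ gives the conjugate expression, which is the kernel of $S^\dagger$ because $F_C$ is even in $E$. The integral of (20) is therefore the contribution of $\Gamma$ to $S^\dagger S$. The second equality in (18) gives the same conclusion for $SS^\dagger$.

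The cutting equations thus hold to all orders. The only intermediate states are the positive-norm states of section 2.

### Comments

The argument does not depend on the dimension or on the valence of the vertices. It applies to any real polynomial single-trace interaction. For the one-loop bubble, the cutting rule is an instance of the relation found by Bros and Viano [20] between convolution on the sphere and Volterra convolution on the hyperboloid.

The sign of the curvature matters. The violation found in [7] arises because real energy is periodic on anti-de Sitter momentum space. Here the period is imaginary. It makes the Euclidean integrals compact, while the additional poles of $b$ at $y=2\pi ik$ are never reached at real energies.

To pass to equal masses in (a), or to constant coupling in (b), self-energy insertions on legs and cut lines must first be summed, just as in flat space [5]. The real mass counterterm needed for this is covered by the proof. The existence of that limit for general multi-particle amplitudes is not examined here. For elastic scattering, the next section treats equal masses and constant coupling directly.

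## 4 Two-Particle Scattering

In the centre-of-mass frame, the faces $X_\pm$ have $\mathbf r=0$ and $t=\pm E/2$. The faces between the two incoming and the two outgoing particles are called $Y$ and $Y'$. On shell they have $t=0$ and $\omega=E/2$, where now $\cosh\omega=\mu/\rho$, so they are specified by directions $\mathbf n$ and $\mathbf n'$. The invariants are $s=(X_+-X_-)^2=4\kappa^2\sinh^2(E/2)$ and $s'=(Y-Y')^2$.

### Example

To second order, $\mathcal M=-\lambda+\lambda^2[B(s)+B(s')]$. For the bubble, (14) gives

$$F=1+b(2\omega-E)+b(2\omega+E)=\frac{\sinh2\omega}{\cosh2\omega-\cosh E}.$$

With $c=\cosh(E/2)$ and $w^2=r^2+\sinh^2a$, equation (12) becomes

$$B=\frac{\mu}{8\pi^2c^2}\int_0^1\frac{r^2\,dr}{w\,(r^2-1+\mu^2/c^2-i0)} . \tag{21}$$

The substitution $x=r/w$ makes the integrand rational. Above threshold the result is

$$B(s)=\frac{2\mu\log\coth\frac a2-\beta\log\frac{1+\beta}{1-\beta}+i\pi\beta}{16\pi^2\,(1+s/4\kappa^2)},\qquad\beta=\sqrt{1-\frac{4\bar m^2}s}. \tag{22}$$

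Other values of $s$ are reached by continuation. There is no pole at $s=-4\kappa^2$, where $\beta=\mu$ and the numerator vanishes. The two-particle phase space is

$$\Pi_2=\int\frac{d^3r}{(2\pi)^3\,4w^2}\,2\pi\delta(2\omega-E)=\frac{\beta}{8\pi(1+s/4\kappa^2)}. \tag{23}$$

Thus $2\operatorname{Im}B=\Pi_2$, and both sides are finite. For large $\kappa$, (22) reduces to the usual bubble, with $\log(4\kappa^2/m^2)$ in place of the divergence.

### Summing the Series

From here on, the parameters in the action are called $\mu_0$ and $a_0$, while $\mu$, $a$, $\omega$ and $w$ refer to the physical mass. The aim is the following statement.

> *Fix $a_0>0$ and $2a_0<E_{\max}<4a_0$. For sufficiently small real $\lambda$, the full propagator has an isolated pole at $a=a_0+O(\lambda)$, with positive residue. The on-shell amplitude $\mathcal M=-\lambda+O(\lambda^2)$ is given by a convergent expansion for $2a\le E\le E_{\max}$, and it satisfies*
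>
> $$2\operatorname{Im}\mathcal M(\mathbf n,\mathbf n')=\Pi_2\int\frac{d\mathbf n''}{4\pi}\,\mathcal M(\mathbf n,\mathbf n'')\,\overline{\mathcal M(\mathbf n'',\mathbf n')} . \tag{24}$$

The proof uses the Bethe–Salpeter method of constructive field theory [21]. The first task is to bound the diagrams at complex energies.

Choose $\alpha$ with $E_{\max}/4<\alpha<a_0$. If $|\operatorname{Re}(t-t')|\le\alpha$, then $|Z|\le\cosh\alpha$, and the bare propagator is bounded by $1/[2(\mu_0-\cosh\alpha)]$.

Let $d(f,g)$ be the distance between two faces in the dual graph formed by the internal lines. It may be infinite. Suppose that the external times obey

$$|\operatorname{Re}(t_i-t_j)|\le\alpha\,d(i,j). \tag{25}$$

The function $\tau_f=\min_j[\operatorname{Re}t_j+\alpha\,d(j,f)]$ then equals $\operatorname{Re}t_j$ on the external faces and changes by at most $\alpha$ across an internal line. Integrate each internal face along $t_f=\tau_f+i\theta_f$. The integrand is periodic, and it is holomorphic on the convex tube where $|\operatorname{Re}(t_f-t_g)|<a_0$ across every internal line. This integral is therefore the analytic continuation of (9).

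It follows that $|\mathcal M_\Gamma|\le(C|\lambda|)^{|V|}$ on the domain (25). Since $Z$ is linear in the point $u=(\mathbf r,\rho)$ of the closed hemisphere, a derivative in an external $u$ costs only a factor of order $|V|$. For small $\lambda$, any sum of diagrams that all satisfy (25) converges, together with its first two derivatives.

All vertices have even valence, so the faces can be coloured like a chessboard. The distance $d$ is thus odd for neighbouring external faces and even for next neighbours.

In a one-particle irreducible self-energy diagram $d\ne1$, so $d\ge3$. At $\mathbf r=\mathbf r'=0$, the sum $\Sigma$ of these diagrams is even, periodic and holomorphic for $|\operatorname{Re}t|\le3\alpha$. By invariance it is a function of $Z$ alone, holomorphic and $O(\lambda)$ in the ellipse $\{\cosh t:|\operatorname{Re}t|\le3\alpha\}$. It is real for real $Z$. Rouché's theorem now gives, throughout this ellipse,

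$$G=\frac1{2(\mu_0-Z)-\Sigma(Z)}=\frac z{2(\mu-Z)}+\text{a bounded holomorphic function}, \tag{26}$$

with real $\mu=\mu_0+O(\lambda)$ and $z=1+O(\lambda)$. In particular, $a>\alpha$ for small $\lambda$.

Next consider four-point diagrams without self-energies on their legs, so that neighbouring external faces have $d\ge3$. Let $K(Y,Y')$ be the sum of those in which no internal face borders both $X_-$ and $X_+$. In these diagrams $d(X_-,X_+)\ge4$ and $d(Y,Y')\ge2$. By (25), $K=-\lambda+O(\lambda^2)$ is holomorphic for

$$|\operatorname{Re}E|\le4\alpha,\qquad|\operatorname{Re}t|\le\alpha,\qquad|\operatorname{Re}t'|\le\alpha .$$

Splitting a general diagram at the faces that border both $X_-$ and $X_+$ expresses the sum of all diagrams as

$$M=K+KJK+KJKJK+\cdots,\qquad J(f)=\int\frac{d^4Y}{(2\pi)^4}\,G(X_-,Y)\,G(Y,X_+)\,f(Y). \tag{27}$$

For $|\operatorname{Re}E|<2a$, the integral in $J$ runs over the sphere.

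### Elastic Unitarity

Let $\mathcal B$ be the Banach algebra of functions $f(t,u)$ that are $2\pi i$-periodic and continuous on $|\operatorname{Re}t|\le\alpha$, holomorphic inside this strip, and uniformly Lipschitz in $u$. The functional $J$ must be continued on $\mathcal B$ to $a\le\operatorname{Re}E\le E_{\max}$, with $\operatorname{Im}E$ small.

Fix $\mathbf r$. Within the strip, the two propagators can have poles only at $t_1=\omega-E/2$ and at $-t_1$. Both have real part greater than $-\alpha$ or less than $\alpha$, respectively, because $E_{\max}/2-a<\alpha$.

The contour $\operatorname{Re}t=0$ can be used as long as $\operatorname{Re}t_1>0$. When $\operatorname{Re}t_1<\alpha$, one can instead integrate along $\operatorname{Re}t=\alpha$ and add the residue term

$$\frac z{2w}\;G\big(Z=\rho\cosh(E-\omega)\big)\;f(t_1,u). \tag{28}$$

The two expressions agree where both apply, and all arguments of $G$ stay in the ellipse of (26). Use the first when $\operatorname{Re}t_1\ge\alpha/2$ and the second otherwise. The contours then remain a fixed distance from the poles. The only singularity is the simple pole of (28) at $E=2\omega$. Therefore

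$$J(f)=z^2\int\frac{d^3r}{(2\pi)^3\,4w^2}\,\frac{f(0,u)}{2\omega-E}+J_{\rm reg}(f), \tag{29}$$

where $J_{\rm reg}$ is bounded on $\mathcal B$ and holomorphic across the real $E$ axis.

The first term is a Cauchy integral in $\omega$. Its density is integrable and vanishes like $\sqrt{\omega-a}$ at threshold. Extended by zero below threshold, it is locally Hölder continuous with norm at most $C\|f\|$. By the Plemelj–Privalov theorem [22], such an integral has continuous boundary values on both sides, bounded in terms of that norm. These boundary values $J^\pm$ satisfy

$$J^+(f)-J^-(f)=i\,z^2\,\Pi_2\int\frac{d\mathbf n}{4\pi}\,f\big|_{\text{on shell}} . \tag{30}$$

The map $f\mapsto J(K(Y,\cdot)f)$ thus has norm $O(\lambda)$ on $\mathcal B$, uniformly up to the real axis. The series (27) converges on both sides, to functions $M^\pm$ with $M^\pm=K+KJ^\pm M^\pm=K+M^\pm J^\pm K$. These equations imply

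$$M^+-M^-=M^+(J^+-J^-)M^- . \tag{31}$$

At $t=t'=0$, the function $M$ is real for real $E<2a$. Schwarz reflection then gives $M^-=\overline{M^+}$. The physical amplitude is $\mathcal M=z^2M^+$, with a factor $\sqrt z$ for each leg. Inserting (30) into (31) gives (24), which completes the proof.

### Comments

The prescription $E+i0$ agrees with that of section 3. At $t=t'=0$, each $E(A)$ is a multiple of $E/2$, and $y(A)$ can vanish only if that multiple is positive.

Equation (24) includes mass and wave-function renormalization to all orders and involves no smearing. The coupling must be small in a way that depends on $m/\kappa$ and $E_{\max}$. The cutting equations of section 3 have no such restriction.

## 5 Discussion

Moving the $\kappa$-shell constraint from the lines of a diagram to its faces preserves the attractive features of [6]. Lorentz invariance is explicit, five-momentum is conserved linearly, and the Feynman rules are simple. The model also acquires an action and loses all of its ultraviolet divergences. Its cutting equations hold for every diagram and at every energy, and its weak-coupling series sums to an amplitude that is exactly unitary in the elastic range considered. Curvature of momentum space can therefore regulate a four-dimensional theory without introducing ghosts or unphysical cuts.

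The dependence on $\kappa$ is definite. In terms of the invariant $s$, the two-particle phase space is reduced by the factor $(1+s/4\kappa^2)^{-1}$. Apart from the constant logarithm that renormalizes the coupling, the corrections to the one-loop amplitude begin at order $1/\kappa^2$, up to logarithms.

The model also has limitations. It is planar, and its flat limit is the large-$N$ matrix $\phi^4$ theory, so its particles are ordered instead of symmetrized. Gauge fields have not been included, and there is no counterpart here of the deformed electrodynamics of [6]. Above the four-particle threshold, unitarity is established in the form of cutting equations and not for the summed series. Finally, no spacetime interpretation of the discrete times $n_v$ has been given, and the causal properties of the model at distances of order $1/\kappa$ remain to be studied.
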